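\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand*{\calA}{\mathcal{A}}
\newcommand*{\calM}{\mathcal{M}}
\newcommand*{\calT}{\mathcal{T}}
\newcommand*{\Safe}{\mathrm{Safe}}
\newcommand*{\Fin}{\mathrm{Fin}}
\newcommand*{\code}{\mathrm{code}}
\newcommand*{\push}{\mathsf{push}}
\newcommand*{\pop}{\mathsf{pop}}
\newcommand*{\nop}{\mathsf{nop}}
\newcommand*{\reset}{\mathsf{reset}}

\title{Synchronous Architectures of Every Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study distributed synthesis on a fixed synchronous architecture, for
specifications that relate inputs to outputs and leave the internal
communication free. We determine which complexities this problem can have.

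For specifications given by safety automata, the realisability problems of
architectures are, up to polynomial-time Turing equivalence, exactly the
complements of computably enumerable languages. The finite-state realisability
problems are exactly the computably enumerable languages. The two can be
prescribed independently, and the computational power that strategies need can
be prescribed as well. In particular, some architectures have an LTL synthesis
problem of intermediate Turing degree, and others have a decidable synthesis
problem but require noncomputable strategies.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Pnueli and Rosner~\cite{PR90}, the theory of distributed
synthesis has been organised around one question: how does the difficulty of the
problem depend on the architecture? Building on the multi-player games of
Peterson and Reif~\cite{PR79}, they showed that synthesis is decidable for
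pipelines and undecidable for two processes with separate inputs. Kupferman and
Vardi~\cite{KV01} enlarged the decidable class. Finkbeiner and
Schewe~\cite{FS05} completed the picture for specifications that may constrain
every variable. If the architecture contains an information fork, its synthesis
problem encodes the halting problem. Otherwise tree automata solve the problem,
and finite-state strategies suffice.

The original problem, however, concerns \emph{external} specifications, which
relate inputs to outputs and say nothing about the messages in between. For
these, Gastin, Sznajder, and Zeitoun~\cite{GSZ09} proved a dichotomy on the class
of uniformly well-connected architectures. They also showed that their criterion
fails outside this class, and the general case remained unclassified. Other
models have continued to yield dichotomies, most recently the one of Bollig et
al.~\cite{BBF26} for two processes with unreliable links.

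Berwanger and van den Bogaard~\cite{BB} distinguish two aspects of the question:
\emph{solvability}, the difficulty of deciding whether a winning strategy exists,
and \emph{implementability}, the resources needed to execute one. They obtain
lower bounds for both from consensus games, in which two players must agree on
one decision after receiving correlated words, and they propose to classify games
by the complexity of their strategies. As in the games of Janin~\cite{Janin07}
that have no computable winning strategy, their hard instances come from a class
for which solvability is undecidable.

In this paper, we determine the full range of both aspects over fixed
architectures with external safety specifications. Our first result concerns
solvability. On every architecture, the realisable safety automata form the
complement of a computably enumerable (c.e.) set, and those realisable with
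finite memory form a c.e.\ set. We prove that \emph{there is no other
restriction}: for every co-c.e.\ language $L$ and every c.e.\ language $K$, there
is an architecture on which the first problem is polynomial-time Turing
equivalent to $L$ and the second to $K$ (Theorem~\ref{thm:range}). Thus synthesis
on a fixed architecture can be equivalent to satisfiability, to graph
isomorphism, or to any other decidable problem. Moreover, every c.e.\ Turing
degree is the degree of LTL synthesis on some architecture. To our knowledge, no
architecture was known for which synthesis is undecidable but easier than the
halting problem, or decidable but not elementary.

Our second result concerns implementability. The solutions of a safety
specification are the infinite branches of a decidable binary tree. We show that,
conversely, every decidable family of binary trees arises in this way from a
single architecture, up to computable translations of solutions in both
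directions (Theorems~\ref{thm:lower} and~\ref{thm:regular}). For instance, there
is an architecture on which safety synthesis is decidable in polynomial time,
although some realisable specifications have no computable solution.

The results resemble the non-dichotomy theorems of Bodirsky and
Grohe~\cite{BG08} for constraint satisfaction over infinite templates. An
architecture, however, is a finite wiring diagram whose processes may run any
program. The only means of making them carry out a computation is to demand so
much information at the outputs that no other use of the wires will do. The main
difficulty is the upper bound, where we must account for specifications that make
only a part of these demands. We construct a network in which any relaxation that
lets the processes deviate at all lets them abandon the computation. This yields
an exact description of the behaviours that the architecture can implement
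(Theorem~\ref{thm:char}).

The construction draws on several earlier ideas. Expressing colouring constraints
by the demands of receivers comes from network coding~\cite{LL04,FSS04}. Making
every constraint of a system critical is in the spirit of Papadimitriou and
Wolfe~\cite{PW88}. Information is passed between rounds by an exact variant of
long-code testing~\cite{BGS98}, and stacks are verified by a variant of the
consensus game for Dyck languages from~\cite{BB}. We prove all the versions that
we use.

\section{Preliminaries}

For computability theory we refer to Soare~\cite{Soare87}. A \emph{binary tree}
is a prefix-closed subset of $\{0,1\}^*$, and branches are always infinite. A
family $(\calT_u)_{u\in\{0,1\}^*}$ of binary trees is \emph{decidable} if
membership in $\calT_u$ is decidable uniformly in~$u$. We use Rabin's
theorem~\cite{Rabin69,Rabin72} in the following form: it is decidable whether a
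monadic second-order sentence holds for some labelling of the complete tree of a
given finite degree, and if so, one can compute such a labelling with finitely
many distinct subtrees.

\subsection{Architectures}
We work in the model of~\cite{GSZ09}, without delays. An \emph{architecture}
consists of finitely many processes and finitely many variables with finite
domains. Each variable is either an \emph{input}, written by the environment, or
is written by one process. It may be read by several processes, and the resulting
graph is acyclic. The variables that are not read are the \emph{outputs}.

In each round, the environment sets the inputs, and then the processes act in
topological order. The \emph{view} of a process is the sequence of values that it
has read in earlier rounds. A \emph{strategy} maps the view and the values read
in the current round to the values to be written. An \emph{implementation}
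consists of one strategy for each process. It is \emph{finite-state} if all
strategies are computed by Mealy machines.

Let $X$ and $O$ be the sets of valuations of the inputs and the outputs. We
regard input histories $h\in X^*$ as the \emph{nodes} of a tree, in which $h$ has
the children $hx$ for $x\in X$. A \emph{behaviour} $f$ attaches to each node a
\emph{table} $f_h\colon X\to O$. In the behaviour of an implementation, $f_h(x)$
is the output on input $x$ after history $h$. A behaviour is \emph{regular} if it
has finitely many distinct subtrees. Finite-state implementations have regular
behaviours.

\subsection{Specifications}
A \emph{safety specification} is a deterministic finite automaton over
$X\times O$ with a partial transition function. A behaviour satisfies it if the
automaton can read all its input-output sequences. A \emph{regular specification}
is a nondeterministic tree automaton on behaviours, which accepts if on each
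branch the least priority seen infinitely often is even. Safety specifications
and formulae of LTL or CTL$^*$ translate effectively into regular specifications.

A \emph{solution} of a specification is an implementation whose behaviour
satisfies it. For an architecture $\calA$, let $\Safe(\calA)$ be the set of
safety specifications that have a solution, and let $\Fin(\calA)$ be the set of
those that have a finite-state solution. The following bounds are folklore.

\begin{proposition}\label{prop:folklore}
For every architecture $\calA$, the set $\Safe(\calA)$ is co-c.e.\ and
$\Fin(\calA)$ is c.e. Up to a computable coding, the solutions of the safety
specifications are the branches of a decidable family of binary trees.
\end{proposition}

\begin{proof}
The strategy profiles for finitely many rounds that do not violate a given
specification form a computable tree with computable finite levels. Its branches
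are the solutions, and by K\"onig's lemma it has one unless some level is empty.
Finite-state implementations can be enumerated and verified.
\end{proof}

\section{Describing constraints by checks}\label{sec:checks}

We begin with a single round. Let $X$ be a set of odd size $N\ge 9$, and let $P$
be the set of its two-element subsets, called \emph{pairs}. A function on $X$
\emph{merges} a pair if it is constant on it, and \emph{separates} it otherwise.
An \emph{assignment} to a set of variables gives each of them a function from $X$
to its domain. It is \emph{onto} if all these functions are onto.

A \emph{check} is a set $C$ of variables, to be read by a process that wishes to
learn the input. A \emph{loss} of an assignment consists of a check $C$ and a
pair $\pi$ that is merged by all variables in $C$. We will use variables with
$N-1$ values, called \emph{selectors}. Each selector merges at least one pair,
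and an assignment is \emph{exact} if each selector merges just one.

Consider a nonempty finite set of variables with fewer than $N$ values each,
called \emph{ports}. A \emph{constraint} is a set $R$ of onto assignments to the
ports that is closed under permuting $X$ and under renaming the values of any
port. The next lemma enforces $R$ by checks. Its second part says that any
violation causes a loss, and that this one loss already permits almost every
assignment to the ports.

\begin{lemma}\label{lem:checks}
For every constraint $R$, we can construct auxiliary variables, each of them
Boolean or a selector, and checks, each containing at least two selectors, with
the following properties.
\begin{enumerate}[(i)]
\item Every member of $R$ extends to an exact assignment without losses.
\item Let $\gamma$ be an assignment whose restriction to the ports is not in~$R$.
Then there are a loss $(C,\pi)$ of $\gamma$, a port $j$, and a pair $\pi'$ such
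that every onto assignment to the ports in which $j$ merges $\pi'$ extends to an
exact assignment whose only loss is $(C,\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Tests.} For every function $\beta\colon X\to\{0,1\}$ whose two fibres
differ in size by one, introduce two Boolean variables, the \emph{rulers} for
$\beta$. Let $J$ be the set of ports and rulers, and let $T:=J\times P$ be the
set of \emph{tests}. Given an assignment $\gamma$ to $J$ and a bijection
$\nu\colon P\to P$, the test $(j,\kappa)$ \emph{passes} if $\gamma_j$ separates
$\nu(\kappa)$. A set $U\subseteq T$ is \emph{sound} if the port assignment
belongs to $R$ for every $(\gamma,\nu)$ under which all tests in $U$ pass. For
example, $T$ is sound, because its tests cannot all pass.

Let $\sigma$ be a permutation of $X$, acting also on pairs. Let $\gamma$ be an
onto assignment to $J$ in which, for each $\beta$, at least one ruler carries
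$\beta\circ\sigma^{-1}$. Let $U(\gamma,\sigma)$ be the set of tests that pass
under $(\gamma,\sigma)$. We claim:
\begin{itemize}
\item[$(*)$] $U(\gamma,\sigma)$ is sound if the port assignment of $\gamma$ is in
$R$, and every proper superset of $U(\gamma,\sigma)$ is sound in any case.
\end{itemize}
Suppose that all tests in $U(\gamma,\sigma)$ pass under $(\gamma',\nu)$. Call the
set of pairs separated by a Boolean function a cut. The cuts of the functions
$\beta$ have maximum size, and $\nu$ maps each of them into a cut, hence onto a
cut. The star of all pairs containing a point $x$ is the symmetric difference of
two such cuts, because $N$ is odd. Its image is therefore a cut with $N-1$
pairs, that is, a star. So $\nu$ is induced by a permutation $\sigma'$ of $X$.
For each $j\in J$, the function $\gamma'_j\circ\sigma'$ now separates all pairs
that $\gamma_j\circ\sigma$ separates. The latter is onto, so the two have the
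same fibres. Consequently no further test passes, and the two port assignments
agree up to permutation and renaming. This proves~$(*)$.

\emph{The checks.} Fix two pairs $\kappa_0\ne\kappa_1$. The selectors are an
\emph{anchor} $a_\kappa$ for each $\kappa\in P$ and the following \emph{tokens},
each with a list of two pairs. For $b\in T\cup\{*\}$ there are tokens
$y_b^0,y_b^1$ with list $\{\kappa_0,\kappa_1\}$. For each test $i=(j,\kappa)$
with $\kappa\neq\kappa_0$ there is a token $t_i$ with list $\{\kappa_0,\kappa\}$.
The checks are:
\begin{enumerate}[(C1)]
\item $\{a_\kappa,a_{\kappa'}\}$, for $\kappa\ne\kappa'$;
\item $\{a_\kappa,z\}$, for each token $z$ and each $\kappa$ outside its list;
\item $\{a_{\kappa_1},y_b^0,y_b^1\}$, for each $b\in T\cup\{*\}$;
\item for each $U\subseteq T$, the set
$\{a_{\kappa_0}\}\cup\{y_i^1\mid i\in U\}\cup\{y_i^0\mid i\in T\setminus U\}$,
with $y_*^0$ added if $U$ is sound;
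\item for each test $i=(j,\kappa)$, the two sets
$\{a_{\kappa_0},y_*^1,y_i^1,t_i\}$ and $\{a_\kappa,t_i,j\}$; if
$\kappa=\kappa_0$, the single set $\{a_{\kappa_0},y_*^1,y_i^1,j\}$ instead.
\end{enumerate}
Given an assignment, choose for each selector a pair that it merges, its
\emph{colour}. A check \emph{fails} if all its selectors have the same colour and
its variable from $J$, if any, merges this colour. A failing check together with
this colour is a loss, and an exact assignment has no other losses. Every
colouring of the selectors comes from an exact assignment. When the anchors have
distinct colours, we write $\nu(\kappa)$ for the colour of $a_\kappa$ and say
that a token of this colour is \emph{at}~$\kappa$.

Suppose that no check fails. By (C1), $\nu$ is a bijection. By (C2) and (C3), for
every $b$ one of $y_b^0,y_b^1$ is at $\kappa_0$. Let $U$ be the set of tests $i$
with $y_i^1$ at $\kappa_0$. By (C4), $U$ is sound and $y_*^0$ is not at
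$\kappa_0$, so $y_*^1$ is. By (C5), all tests in $U$ pass. Hence the port
assignment is in $R$.

\emph{Placements.} Now let an onto port assignment and a permutation $\sigma$ be
given. Extend the assignment to $\gamma$ by giving $\beta\circ\sigma^{-1}$ to
both rulers for $\beta$, and colour $a_\kappa$ with $\sigma(\kappa)$. For
$U\subseteq T$ and $e\in\{0,1\}$, the placement $[U,e]$ puts $y_*^e$, the tokens
$y_i^1$ with $i\in U$, and the tokens $y_i^0$ with $i\in T\setminus U$ at
$\kappa_0$, and the other $y$-tokens at $\kappa_1$. It puts $t_{(j,\kappa)}$ at
$\kappa$ if $e=1$ and $(j,\kappa)$ passes, and at $\kappa_0$ otherwise.

Under $[U,0]$, only the check (C4) for $U$ fails. Under $[U,1]$ with $U$ sound,
the failing checks are the first (or single) checks (C5) of those tests in $U$
that do not pass. By $(*)$, the placement $[U(\gamma,\sigma),1]$ proves~(i).

For (ii), colour the selectors of the given assignment. As shown above, some
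check $C$ fails, say with colour $\pi$. We must make $C$ the only failing check,
with the same colour, for the port assignments in the statement. If $C$ is of
kind (C1), give colour $\pi$ to its two anchors and distinct other colours to the
remaining anchors. One colour is left, and we give it to all tokens.

Otherwise $C$ contains one anchor, and we choose $\sigma$ so that this anchor has
colour $\pi$. For (C4), use $[U,0]$. For (C3), use $[T,0]$ and move the token
$y_b^e$ that is at $\kappa_0$ to $\kappa_1$. For (C5) with $i=(j,\kappa)$, we
need $j$ to merge $\pi':=\sigma(\kappa)$. If $j$ is a port, this is the
hypothesis in~(ii). If $j$ is a ruler, we replace its function by an onto
function that merges $\pi'$, and $(*)$ still applies thanks to the second ruler.
Then $U:=U(\gamma,\sigma)\cup\{i\}$ is sound, and under $[U,1]$ only the first
check of $i$ fails. After moving $t_i$ to $\kappa$, only the second fails.
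Finally, let $C=\{a_\kappa,z\}$ be of kind (C2). The token $z$ belongs to a check
of kind (C3) or (C5). Make that check the only failing one, using the present
$\sigma$, and then move $z$ to~$\kappa$. Where no hypothesis on a port was used,
$j$ and $\pi'$ are arbitrary.
\end{proof}

A single loss can be repaired in the following round, with the help of the next
lemma.

\begin{lemma}\label{lem:repair}
Let $\gamma,\gamma'$ be exact assignments and let $C$ be a check. After renaming
the values of one selector in $\gamma'$, no tuple of values of $C$ occurs under
both $\gamma$ and $\gamma'$.
\end{lemma}

\begin{proof}
Let $a,b\in C$ be two selectors. It suffices to find a permutation of the domain
of $b$ that does not send $\gamma'_b(x')$ to $\gamma_b(x)$ for any $x,x'$ with
$\gamma_a(x)=\gamma'_a(x')$. All fibres have at most two elements, so each value
has at most four forbidden images and four forbidden preimages. The permitted
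choices form a bipartite graph with $N-1$ vertices on each side and minimum
degree at least $N-5\ge (N-1)/2$. By Hall's theorem it has a perfect matching.
\end{proof}

\section{Architectures for stack machines}\label{sec:construction}

For this section and the next two, we fix a decidable family $(\calT_u)$ of
binary trees and a c.e.\ language $K$ such that
\[
K\ \subseteq\ L:=\{\,u\in\{0,1\}^*\mid \calT_u\text{ is infinite}\,\}.
\]
We turn these data into a machine, and the machine into an architecture.

\subsection{The machine}
We use a nondeterministic machine $\calM$ with a finite set $Q$ of states, an
initial state $q_0$, and two initially empty stacks over $\{0,1,\#\}$. In each
step it reads one letter of $\Lambda:=\{\Box,0,1,\#\}$ and sees the top of each
stack, or that the stack is empty. A transition either \emph{stops} the run, or
selects a new state and applies to each stack one of the operations
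$\push_0$, $\push_1$, $\push_\#$, $\pop$, $\nop$, $\reset$. Here $\reset$ empties
the stack, and $\pop$ has no effect on an empty stack. If no transition applies,
the run \emph{blocks}. Stopping will be harmless to the processes, whereas
blocking must be avoided. We also allow input words to contain a letter $\bot$,
at which every run stops.

For $u\in\{0,1\}^*$, write $u\#u\#=c_1\dots c_\ell$ and set
\[
\code(u):=\Box\,c_1\,\Box^2c_2\cdots\Box^\ell c_\ell .
\]
The $i$-th block $\Box^ic_i$ ends at position $\theta_i:=i(i+3)/2$. The machine
reads it in its $i$-th \emph{cycle}, at the start of which one stack holds $i-1$
letters. The first step of the cycle resets the other stack, the next $i-1$ steps
move the letters over, and the last step pushes $c_i$. So the stacks are reset
alternately, and the letters are stored in an order that depends only on~$i$.

After the second $\#$, the machine expects only $\Box$. It performs two more
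cycles, pushing a dummy letter in each. Using the stacks as a Turing tape, it
then verifies that the letters $c_i$ form a word $u\#u\#$, and stops if they do
not. Afterwards it works in stages $i=1,2,\dots$. In stage $i$, it enumerates $K$
for $i$ steps and stops if $u$ appears. Otherwise it waits for at least $2^i$
steps, guesses the $i$-th bit of a sequence, and blocks unless the $i$ bits
guessed so far form a node of $\calT_u$. These guesses are the only
nondeterministic steps. In every state, including one that blocks on $\Box$, an
unexpected letter stops the run.

A finite word is \emph{fatal} if all runs on it block and no proper prefix has
this property. By K\"onig's lemma, an infinite word admits a run that does not
block if, and only if, it has no fatal prefix. There is one fatal word
$z_u\in\code(u)\Box^*$ for each $u\notin L$, and there are no others. On
$\code(u)\Box^\omega$, some run avoids blocking precisely when $u\in L$. Since
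$K\subseteq L$, some run on this word stops precisely when $u\in K$.

The purpose of the cycles is that the machine never depends on stack operations
from the distant past while it is reading a code. We count step $0$ as a reset of
both stacks.

\begin{lemma}\label{lem:local}
Suppose that a run performs steps $1,\dots,t-1$ without stopping, and that one of
the stacks was last reset in step $r<t$. Then every fatal word that begins with
the first $r$ letters read by the run has length at least $t$.
\end{lemma}

\begin{proof}
Let $z_u$ be such a word. If $r\ge|\code(u)|$, the run has survived $t-1$ letters
of $\code(u)\Box^\omega$, so $|z_u|\ge t$. Otherwise position $r+1$ lies in some
block $i$ of $\code(u)$. Then the cycles $i+1$ and $i+2$ are still to come, both
for our run and for the runs on $z_u$. Their first steps reset both stacks, so
$t\le\theta_{i+1}+1$. No run blocks during a cycle, so
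$|z_u|>\theta_{i+2}\geq t$.
\end{proof}

\subsection{Alphabets and monitors}
Let $\Sigma:=\mathbb{Z}/8\mathbb{Z}$. We identify the six stack operations with
elements of $\Sigma$ and read the remaining two elements as $\nop$. We also
identify the five \emph{verdicts} $0$, $1$, $\#$, $\mathsf{empty}$, and $?$ with
elements of $\Sigma$. The input domain $X$ consists of the triples
$\xi=(\xi_0,\xi_1,\xi_2)\in\Sigma^3$ and one more element, whose three
coordinates are taken to be $\nop$. Thus $N=513$. Fix a permutation $\tau$ of $X$
without fixed points.

For $j=1,2$, the \emph{monitor} of stack $j$ is a deterministic finite automaton
over $X$ that reads the coordinates $(\xi_j,\xi_0)$. From every state, it
restarts on $(\reset,\reset)$. If just one coordinate is $\reset$, it becomes
passive until the next restart. When it is not passive, let $\alpha,\alpha'$ be
the two sequences of operations read since the restart. Consider the rewriting
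rules
\[
\push_c\,\pop\to\nop\,\nop,\qquad
\push_c\,\nop\to\nop\,\push_c,\qquad
\nop^i\,\pop\to\nop^{i+1},
\]
where the last rule applies only to a prefix. They preserve the length of a
sequence and its effect on the empty stack, and they lead from every sequence to
an irreducible one, which consists of $\nop$ operations followed by pushes. The
state of the monitor makes the following demands on verdicts $v_j$ and $v_0$:
\begin{itemize}
\item if $\alpha'=\alpha$ or $\alpha$ rewrites to $\alpha'$ in one step, then
$v_j=v_0$;
\item if $\alpha$ is irreducible, then $v_j$ is either $?$ or the top of the
stack produced by~$\alpha$.
\end{itemize}
A finite automaton can keep track of these conditions. They describe a consensus
game in the sense of~\cite{BB}, with five possible decisions.

Finally, fix five different strictly increasing $8$-tuples of integers, each with
entries at least $2$ and sum $N$, and index them by $\Lambda\cup\{s\}$. A
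function $e\colon X\to\Sigma$ has \emph{type} $\lambda$ if its fibre sizes, in
increasing order, form the tuple with index $\lambda$. A typed function factors
uniquely as $e=D\circ w$, where $w$ is \emph{sorted}, meaning
$|w^{-1}(0)|<\dots<|w^{-1}(7)|$, and $D$ is a permutation of $\Sigma$. We call
$D$ the \emph{orientation} of $e$.

\subsection{Declarations}
A \emph{record} consists of a \emph{note} in $X$, a flag telling whether the
record is \emph{mute}, a state for each monitor, and possibly a \emph{marker} in
$Q\times X$. We encode records as bit strings $\rho_1\dots\rho_k$ of a fixed
length and set $\rho_0:=0$. A \emph{declaration} describes one round. It consists
of
\begin{itemize}
\item a permutation $\sigma$ of $X$; we call $\xi=\sigma(x)$ the \emph{virtual
input};
\item a record $\rho$;
\item a \emph{claim} $(\rho^-,y)$, intended to be the record and the virtual
input of the previous round;
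\item verdicts $v_0,v_1,v_2$;
\item an onto function $w\colon X\to\Sigma$, which is sorted if it is typed;
\item possibly a transition of $\calM$.
\end{itemize}
The declaration is \emph{legal} if it obeys three rules.
\begin{enumerate}[(D1)]
\item The monitor states in $\rho$ result from those in $\rho^-$ by reading $y$,
and the verdicts meet their demands.
\item If $w$ has type $s$, then $\rho$ has the marker
$(q_0,(\nop,\reset,\reset))$.
\item Suppose that $w$ has a type $\lambda\in\Lambda$, and that $\rho^-$ is not
mute and has a marker $(q,y)$, with the same $y$ as in the claim. Then
$v_1,v_2\neq{?}$, and the declaration contains a transition for state $q$, letter
$\lambda$, and stack tops $v_1,v_2$. If this transition leads to $q'$ with
operations $o_1,o_2$, then $\rho$ has the marker $(q',(\nop,o_1,o_2))$.
\end{enumerate}
Thus a marker hands the state of $\calM$ to the child whose virtual input spells
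the stack operations.

The \emph{message} of a declaration is a bit string $m_1\dots m_{k'}$ of fixed
length that encodes the claim, except that $y$ is replaced by a blank if $\rho^-$
is mute and $w$ is typed. We set $m_0:=0$.

\subsection{The architecture}
We introduce variables with domain $\Sigma$, called \emph{channels}. A
declaration gives each channel a \emph{declared value}, which is an onto function
of the input $x$, and an \emph{action} in $\Sigma$, as follows.
\[
\begin{array}{l|l|l|l}
\text{channel}&\text{one for each}&\text{declared value}&\text{action}\\ \hline
\text{memory}&0\le i\le k\text{ and onto }g\colon X\to\Sigma
  &g(\tau^{\rho_i}(\xi))&g(\tau^{\rho^-_i}(y))\\
\text{stack}&j\in\{0,1,2\}&\xi_j&v_j\\
\text{display}&0\le i\le k'\text{, in three copies}&w(x)+m_i&0
\end{array}
\]
Each channel comes with nine Boolean \emph{indicators}. Eight of them tell, for
each $e\in\Sigma$, whether the declared value is $e$. The ninth tells whether the
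declared value equals the action. The channels and indicators are the ports. Let
$R$ be the set of port assignments that arise from a legal declaration by
renaming the values of each port. This is a constraint, and
Lemma~\ref{lem:checks} provides auxiliary variables and checks for it.

The architecture $\calA$ has one input variable, with domain $X$, and the
following processes.
\begin{itemize}
\item The \emph{source} reads the input and writes the channels and the auxiliary
variables.
\item For each channel, an \emph{agent} reads this channel and writes its
indicators.
\item For each check $C$, a \emph{checker} reads the variables in $C$ and writes
an output whose domain has $1024$ elements and includes $X$.
\item The \emph{decoder} reads the display channels and writes an output in
$\Sigma$.
\end{itemize}
The construction is effective. All domains other than $X$ have a power of two as
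their size, so every variable except the input could be split into Boolean ones.

\section{Characterising the implementable behaviours}

Let $f$ be a behaviour over the input and outputs of $\calA$. We write $f_h^C$
and $f_h^{\mathrm d}$ for the components of $f_h$ that belong to the checker of
$C$ and to the decoder. The type and the orientation of a node $h$ are those of
$f_h^{\mathrm d}$.

A node $h$ is \emph{slack} if there is an assignment whose restriction to the
ports is not in $R$ and such that $f_h^C$ merges $\pi$ for each of its losses
$(C,\pi)$. Otherwise $h$ is \emph{tight}. This depends only on $f_h$. By
Lemma~\ref{lem:checks}(ii), a node at which all $f_h^C$ are injective is tight.

A node $h$ is \emph{soft} if any two typed children $hx,hx'$ with
$f_h^{\mathrm d}(x)=f_h^{\mathrm d}(x')$ have the same orientation. We
\emph{label} the edge from $h$ to $hx$ with $\lambda\in\Lambda$ if $h$ is not
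soft and $hx$ is tight of type $\lambda$. All other edges have label $\bot$. An
\emph{origin} is a tight node of type $s$. By a run on a path, we mean a run of
$\calM$ on its sequence of labels.

\subsection{What an implementation must do}
Fix an implementation of $f$. At a node $h$, the value of each variable in the
coming round is a function of the input $x$, so we obtain an assignment. If
$(C,\pi)$ is a loss of this assignment, then $f_h^C$ merges $\pi$. At a tight
node, the port assignment therefore belongs to $R$. We define \emph{the
declaration at $h$} to be the first legal declaration, in some fixed order, from
which this port assignment arises.

The output of the decoder at a tight node is a function of $w(x)$. If the node is
typed, then $f_h^{\mathrm d}$ is onto and so has the same fibres as $w$. Hence $w$
has the type of $h$, and $f_h^{\mathrm d}=D\circ w$ for the orientation $D$
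of~$h$.

\begin{lemma}\label{lem:agent}
At tight nodes, the view of an agent determines the action of its channel and the
bijection from declared to actual values of the channel. If two paths of tight
nodes start at the same node and carry the same sequence of declared values of
the channel, then the agent has the same view at their ends.
\end{lemma}

\begin{proof}
The view determines each indicator as a function of the actual value of the
channel. The indicator for $e$ separates one value from the other seven, and this
value corresponds to~$e$. In the same way, the ninth indicator identifies the
action. The second statement follows by induction along the paths.
\end{proof}

The claim at a child $hx$ is \emph{true} if it consists of the record at $h$ and
the virtual input that corresponds to $x$ at $h$.

\begin{lemma}\label{lem:claims}
If $h$ and its children are tight, then either all children have the same claim
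or all their claims are true.
\end{lemma}

\begin{proof}
First consider a map $Y\colon X\to X$ such that $g(Y(z))$ depends only on $g(z)$,
for every onto $g\colon X\to\Sigma$. For any two distinct pairs, some such $g$
merges the first and separates the second. So $Y(a)\ne Y(b)$ implies
$\{Y(a),Y(b)\}=\{a,b\}$. Suppose that such $a,b$ exist, and let $c$ be a third
point. By symmetry we may assume $Y(c)\ne Y(a)$. Then $\{Y(a),Y(c)\}=\{a,c\}$,
which forces $Y(a)=a$, $Y(b)=b$, and $Y(c)=c$. Hence $Y$ is constant or the
identity.

Let $\rho$ be the record at $h$, and let $(\rho^-(\xi),y(\xi))$ be the claim at
the child with virtual input $\xi$. For $0\le i\le k$, define $Y_i$ by
\[
Y_i\bigl(\tau^{\rho_i}(\xi)\bigr)=\tau^{\rho^-_i(\xi)}\bigl(y(\xi)\bigr).
\]
By Lemma~\ref{lem:agent} for the memory channels, each $Y_i$ has the property
above. Note that $Y_0=y$. If $y$ is constant, then each $Y_i$ takes at most two
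values and so is constant. As $\tau$ has no fixed point, each $\rho^-_i(\xi)$ is
then constant too. If $y$ is the identity, then the right-hand side lies in
$\{\xi,\tau(\xi)\}$, so no $Y_i$ is constant. Each $Y_i$ is then the identity,
and $\rho^-_i(\xi)=\rho_i$.
\end{proof}

The decoder serves to exclude the first alternative.

\begin{lemma}\label{lem:true}
Let $h$ be tight and typed, and suppose that all edges leaving $h$ have labels in
$\Lambda$. Then the claims at its children are true, and the record at $h$ is not
mute.
\end{lemma}

\begin{proof}
The children are tight and typed. Since $h$ is not soft, two of them, $hx$ and
$hx'$, have different orientations although
$f_h^{\mathrm d}(x)=f_h^{\mathrm d}(x')$. All display channels merge $\{x,x'\}$
at $h$, so the decoder and the agents of these channels have the same views at
$hx$ and $hx'$. Suppose that the two messages were equal. By
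Lemma~\ref{lem:agent}, equal values of $w$ at the two nodes would yield equal
actual values on the display channels, and hence equal outputs. The orientations
would then agree.

So the messages differ, and by Lemma~\ref{lem:claims} all claims are true. The
two messages thus contain the same record and can differ only in $y$. Therefore
the record is not mute.
\end{proof}

We can now follow the marker.

\begin{lemma}\label{lem:marker}
Let $h_0$ be an origin such that no path from $h_0$ admits a stopping run. Then
some path from $h_0$ admits an infinite run that is computable from the
implementation. Moreover, the implementation is not finite-state.
\end{lemma}

\begin{proof}
We construct a path $h_0,h_1,\dots$ with labels in $\Lambda$ such that the
transitions declared at $h_1,h_2,\dots$ form a run on it. Suppose that this is
done up to $h_{t-1}$. By hypothesis the run has not stopped. By (D2) or (D3), the
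record at $h_{t-1}$ has a marker $(q,\xi)$, where $q$ is the current state. Let
$h_t$ be the child with virtual input $\xi$.

Let $r_j$ be the step in which stack $j$ was last reset, and let
$r:=\min(r_1,r_2)$. Consider any infinite path from $h_0$ through $h_r$. If one
of its labels is $\bot$, then it has a fatal prefix, since otherwise some run on
it would stop. By Lemma~\ref{lem:local}, this prefix has length at least $t$. In
any case, the first $t$ labels of the path are in $\Lambda$. Hence
Lemma~\ref{lem:true} applies to $h_r$ and to all its descendants at distance less
than $t$ from $h_0$. In particular the claim at $h_t$ is true and not mute, so
(D3) applies at $h_t$.

It remains to show that the verdicts $v_1,v_2$ at $h_t$ are the correct stack
tops. Fix $j\in\{1,2\}$ and consider the descendants of $h_{r_j}$ on the level of
$h_t$. For any two sequences $\alpha,\alpha'$ of $t-r_j-1$ operations other than
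$\reset$, one of these descendants is reached by virtual inputs that spell
$\reset\,\alpha$ in coordinate $j$ and $\reset\,\alpha'$ in coordinate $0$. By
Lemma~\ref{lem:agent}, its verdict $v_j$ is a function $V_j(\alpha)$ of $\alpha$
alone, and its verdict $v_0$ is a function $V_0(\alpha')$ of $\alpha'$ alone. The
claims along the way are true, so by (D1) the monitor restarts and then reads
$(\alpha,\alpha')$, whatever its state at $h_{r_j}$. Whenever $\alpha$ rewrites to
$\alpha'$, its demands give
\[
V_j(\alpha)=V_0(\alpha')=V_j(\alpha').
\]
Rewriting to an irreducible sequence, we find that $V_j(\alpha)$ is $?$ or the
top of the stack produced by $\alpha$. On the path to $h_t$, the sequence
$\alpha$ lists the operations of the run on stack $j$ since its last reset, and
(D3) excludes $?$. So the transition declared at $h_t$ continues the run.

The construction is effective in the implementation. If the implementation were
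finite-state, its global state at $h_t$ would determine the declaration at $h_t$
and thereby the global state at $h_{t+1}$. The sequence of transitions would be
ultimately periodic. But an infinite run of $\calM$ either performs infinitely
many cycles of growing length, or makes infinitely many guesses at growing
distances.
\end{proof}

\subsection{What an implementation can do}
The obligations found in Lemma~\ref{lem:marker} are the only ones.

\begin{theorem}\label{thm:char}
Let $f$ be a behaviour.
\begin{enumerate}[(i)]
\item It has an implementation on $\calA$ if, and only if, from every origin
some infinite path admits a run that does not block. An implementation can be
computed from $f$ and a choice of such paths and runs.
\item It has a finite-state implementation on $\calA$ if, and only if, it is
regular and from every origin some path admits a stopping run.
\end{enumerate}
\end{theorem}

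\begin{proof}
The conditions are necessary by Lemma~\ref{lem:marker}. For the converse in~(i),
choose a path and a run for each origin. An edge into an origin has label $\bot$,
so each node hosts the start or a transition of at most one of the runs.

\emph{The agents.} No port is renamed, and each agent writes the indicators for
an action that it computes from its view. For a memory channel, the action is the
value read in the previous round. For a stack channel, the agent executes the
operations that it reads and reports the top of the resulting stack. For a
display channel, the action is $0$. In the first round, the memory agents use a
fixed claim with passive monitors, no marker, and $y=(\nop,\nop,\nop)$.

\emph{The source.} We define a declaration at every node $h$, from the root
downwards. Its claim is the true one, or the fixed one at the root. The verdicts
are those of the agents, and the monitor states are given by (D1). The demands of
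the monitors are met because rewriting preserves stack contents. The note is the
last letter of $h$, or arbitrary at the root, and the record is mute precisely if
$h$ is soft.

If $h$ is typed, $w$ is the sorted function with the fibres of $f_h^{\mathrm d}$.
Otherwise, $w$ is an untyped onto function whose fibres refine those of
$f_h^{\mathrm d}$. To obtain one, split singletons off a largest fibre until
there are eight fibres.

If a chosen run starts at $h$, or takes a transition on a letter of $\Lambda$ at
$h$, we follow (D2) or (D3). When this produces a marker $(q,\xi)$, we choose
$\sigma$ so that the next node of the chosen path has virtual input $\xi$. The
agents of stacks $1$ and $2$ thus receive exactly the operations of the run. No
other record has a marker. At a tight node, the premise of (D3) holds only if a
chosen run arrives along an edge with a label in $\Lambda$. So the declaration at
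every tight node is legal. The source writes the declared values and completes
them by Lemma~\ref{lem:checks}(i) to an exact assignment without losses.

At a slack node $h$, the declaration need not be legal. We apply
Lemma~\ref{lem:checks}(ii) to an assignment that witnesses slackness. This yields
a loss $(C,\pi)$ such that $f_h^C$ merges $\pi$, a port $j$, and a pair $\pi'$.
The port $j$ is a channel or an indicator of a channel, and it suffices to make
this channel merge $\pi'$. For a memory or stack channel, we do so by the choice
of $\sigma$, which is free because the record at $h$ has no marker. For a display
channel, we replace its value by any onto function that merges $\pi'$; the other
two copies remain correct. The port assignment is onto, and the source extends it
to an exact assignment whose only loss is $(C,\pi)$.

Finally, let $\pi=\{x,x'\}$. By Lemma~\ref{lem:repair}, we rename one selector at
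$hx'$ so that $C$ has no tuple of values in common at $hx$ and $hx'$. This does
not change the losses at $hx'$.

\emph{The checkers.} By induction, each checker knows the current node $h$ once
it has read its variables. Indeed, it knew the parent, and the values read there
identified $h$ up to a possible loss, which the renaming resolves. The current
values identify the input up to a pair merged by $f_h^C$. So the checker can
output $f_h^C(x)$.

\emph{The decoder.} By taking majorities among the three copies, the decoder
obtains $w(x)$ and the message. At the root, $w(x)$ suffices. At any other node
$h$, the notes received so far spell the parent $h^-$. If the message contains
$y$, the decoder recovers $h$ from the permutation declared at $h^-$, and it
computes $f_h^{\mathrm d}(x)$ from $w(x)$. Otherwise $h^-$ is soft and $h$ is
typed. The orientation $D$ of $h$ is then determined by $h^-$ and the previous
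output of the decoder, which outputs $D(w(x))$. All these steps are effective,
and (i) follows.

For (ii), choose the stopping runs so that they depend only on the subtree at the
origin. Their lengths then have a common bound $B$. Let a stack agent answer $?$
unless it has read $\reset$ within the last $B$ rounds. It now needs only finite
memory. The demands of the monitors are still met, since the two coordinates of a
monitor that is not passive were last reset in the same round. The verdicts used
in (D3) are unchanged.

The choices of the source at a node can be made to depend only on the subtree,
the last letter, the claim, the position in one of the finitely many chosen runs,
and the renaming inherited from the parent. These data range over a finite set,
and together with the input they determine the data at the child. The checkers
and the decoder keep track of these data in place of the nodes themselves.
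\end{proof}

\section{The complexity of synthesis}

We first show that synthesis on $\calA$ is at least as hard as the problems from
which $\calA$ was built.

\begin{theorem}\label{thm:lower}
From $u\in\{0,1\}^*$ we can compute, in polynomial time, a safety specification
$\varphi_u$ such that
\[
\varphi_u\in\Safe(\calA)\iff u\in L,\qquad
\varphi_u\in\Fin(\calA)\iff u\in K .
\]
If $u\notin K$, then every solution of $\varphi_u$ computes a branch
of~$\calT_u$.
\end{theorem}

\begin{proof}
Fix an input $x_0$ and a sorted function $w_\lambda$ of each type $\lambda$. The
specification requires each checker to output the current input $x$. Let
$\lambda$ be the $t$-th letter of $s\,\code(u)\,\Box^\omega$. In round $t$, the
decoder must output $w_\lambda(x)+1$ if the previous input was $x_0$, and
$w_\lambda(x)$ otherwise. This takes $O(|u|^2+1)$ states and admits just one
behaviour, which is regular.

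All its nodes are tight. No node is soft, since $x_0$ shares its fibre with
another input. The root is the only origin, and every infinite path from it is
labelled $\code(u)\Box^\omega$. The equivalences follow from
Theorem~\ref{thm:char}. If $u\notin K$, then Lemma~\ref{lem:marker} computes an
infinite run from any solution, and the guesses of this run form a branch of
$\calT_u$.
\end{proof}

\subsection{Safety specifications}
For the upper bounds, we use that a finite graph cannot confine its paths to
codes unless there are only a few of them.

\begin{lemma}\label{lem:graph}
Let a finite graph be given, with edge labels in $\Lambda\cup\{\bot\}$, a start
vertex, and no dead ends. In polynomial time, we can decide with oracle $L$
whether some infinite path from the start admits a run that does not block, and
with oracle $K$ whether some such path admits a stopping run.
\end{lemma}

\begin{proof}
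Let $n$ be the number of vertices. Suppose first that no path admits a stopping
run. Then no path begins with $n$ blocks $\Box c_1\cdots\Box^nc_n$ that have at
most one $\#$ among $c_1,\dots,c_{n-1}$. Indeed, removing a cycle of the graph
from the factor $\Box^n$ would make $c_n$ arrive early and stop the run. So every
infinite path begins with a code of fewer than $n$ blocks.

Paths that begin with different codes reach different vertices after their first
$\#$. Otherwise we could join the first half of one code to the second half of
the other, and the run would stop. Hence at most $n$ codes occur.

The algorithm lists the words that label paths from the start, in order of
increasing length and without extending a word that is a code. If it finds more
than $n$ words of one length, or a word longer than $\theta_n$, then a stopping
run exists and both answers are positive. Otherwise it obtains a polynomial list
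of codes such that every infinite path begins with one of them.

For each listed code, it looks for the least $i$ such that some path begins with
$\code(u)\Box^i$ followed by a letter other than $\Box$. If $i$ exists, then
$i\le n$, and we simulate all runs on $\code(u)\Box^i$. This takes polynomial
time, as there are only logarithmically many guesses. If some run does not block,
then both answers are positive. If all runs block, then $u\notin L$ and every
infinite path beginning with $\code(u)$ has a fatal prefix. If $i$ does not
exist, then $\Box^\omega$ is the only continuation.

Unless a positive answer has already been given, it therefore remains to ask
whether some listed $u$ belongs to $L$, or to $K$, respectively.
\end{proof}

\begin{theorem}\label{thm:upper}
The set $\Safe(\calA)$ is decidable in polynomial time with oracle $L$, and
$\Fin(\calA)$ is decidable in polynomial time with oracle $K$.
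\end{theorem}

\begin{proof}
Let a safety specification with transition function $\delta$ be given. A
\emph{position} consists of a state $q$ and a table $e\colon X\to O$ such that
$\delta(q,(x,e(x)))$ is defined for all $x$. A \emph{move} from this position
chooses, for each $x$, a position with state $\delta(q,(x,e(x)))$. Since $\calA$
is fixed, the numbers of positions and moves are linear in the number of states.

Type and tightness are properties of positions, and softness is a property of
moves. So the moves that stay within a set $Z$ of positions define an
edge-labelled graph $G_Z$ on $Z$, with one edge for each move and each input.

Start with the set $Z$ of all positions, and repeat the following until nothing
changes. If some position has no move within $Z$, delete it. Otherwise, use
Lemma~\ref{lem:graph} to look for a tight position of type $s$ from which all runs
on all infinite paths of $G_Z$ block, and delete it. Accept if a position with
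the initial state remains.

By Theorem~\ref{thm:char}(i), no position that occurs in the behaviour of a
solution is ever deleted. Conversely, suppose that the algorithm accepts. We
build a behaviour from the root downwards, using moves within $Z$. At each
origin, we select a path of $G_Z$ with a run that does not block, and we use its
moves along the corresponding branch until the run stops. Elsewhere we use a
fixed move for each position. These choices never conflict, because edges into
origins have label $\bot$. The resulting behaviour satisfies the specification,
and it has an implementation by Theorem~\ref{thm:char}(i).

For $\Fin(\calA)$, delete instead the tight positions of type $s$ from which no
path admits a stopping run. Selecting one finite path for each remaining position
of this kind makes the behaviour regular, and Theorem~\ref{thm:char}(ii) applies
in both directions.
\end{proof}

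\subsection{Regular specifications}
Liveness conditions and branching time do not raise the Turing degree, and they
do not call for more powerful strategies.

\begin{theorem}\label{thm:regular}
From a regular specification we can compute a number $n$ with the following
property. Given the finite set $L_n:=\{u\in L\mid |u|\le n\}$, we can decide
whether the specification has a solution on $\calA$. If it has, we can compute
one from $L_n$ and any choice of a branch of $\calT_u$ for each $u\in L_n$.
\end{theorem}

\begin{proof}
Let $n$ be the product of the numbers of states, priorities, and tables. Knowing
$L_n$, we compute the fatal words $z_u$ with $|u|\le n$ by simulating $\calM$.
Consider the behaviours that satisfy the specification and in which every origin
has an infinite path that begins with none of these finitely many words. This is
a monadic second-order condition, so by Rabin's theorem we can decide whether
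such a behaviour exists. If none exists, there is no solution, by
Theorem~\ref{thm:char}.

Otherwise we compute a regular such behaviour, together with an accepting run of
the tree automaton and the chosen paths up to their first label $\bot$. These
initial parts share no edges, so they can be given by marking edges. We modify
the behaviour so that it avoids the remaining fatal words.

Suppose that the path chosen for an origin $g$ begins with $n+1$ blocks
$\Box c_1\cdots\Box^{n+1}c_{n+1}$ that have at most one $\#$ among
$c_1,\dots,c_n$. Among the $n+1$ nodes entered by the edges of the factor
$\Box^{n+1}$, there are two, $h$ above $h'$, that agree on the table, on the
state of the tree automaton, and on the least priority seen on the way from $g$,
both ends included. We replace the subtree at $h$ by the subtree at $h'$. The
nearest origin above $h$ and $h'$ is $g$, so these replacements can be made for
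all such $g$ at once: we redirect the edge into each $h$ to its $h'$ and unfold.

Every remaining node keeps its table and state, and so do its children. Hence the
edge labels are preserved, and we still have a run of the tree automaton. A new
branch is an old branch with some finite segments removed, at most one between
consecutive origins. For each removed segment, a retained node between its origin
$g$ and $h'$ has a priority no larger than any in the segment. So the least
priority seen infinitely often is unchanged, and the run is accepting.

A shortened path has a malformed block before its second $\#$, so it has no fatal
prefix. Every other chosen path is unchanged up to its first $\bot$, and if it
begins with $\code(u)$, then $|u|\le n$. Thus no chosen path has a fatal prefix.

To apply Theorem~\ref{thm:char}(i) effectively, we still need the guesses of
$\calM$ after a prefix $\code(u)$. For $u\in L_n$, we follow the given branch. For
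$u\notin L$, we follow a run that survives all of $z_u$ but the last letter. The
path presents a letter other than $\Box$ before this run can block.
\end{proof}

\subsection{The range of complexities}
We now let the data $(\calT_u)$ and $K$ vary. Below, equivalence of languages
means equivalence under polynomial-time Turing reductions.

\begin{theorem}\label{thm:range}
Up to equivalence in each component, the pairs $(\Safe(\calA),\Fin(\calA))$
arising from architectures $\calA$ are exactly the pairs $(L,K)$ in which $L$ is
co-c.e.\ and $K$ is c.e.
\end{theorem}

\begin{proof}
One direction is Proposition~\ref{prop:folklore}. For the other, replace $K$ by
$0K$ and $L$ by $0\{0,1\}^*\cup 1L$. This preserves both equivalence classes and
ensures $K\subseteq L$. Let $\calT_u$ consist of the words $0^t$ such that $u$ is
not enumerated into the complement of $L$ within $t$ steps. Then
Theorems~\ref{thm:lower} and~\ref{thm:upper} apply.
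\end{proof}

\begin{corollary}\label{cor:independent}
Let $L$ be a nonempty co-c.e.\ language and let $\calT$ be an infinite decidable
binary tree. There is an architecture $\calA$ with the following properties.
\begin{enumerate}[(i)]
\item $\Safe(\calA)$ is equivalent to $L$. The existence of solutions for LTL
formulae, and for regular specifications, has the Turing degree of $L$.
\item An oracle computes a solution for every regular specification that has one
if, and only if, it computes a branch of $\calT$. The same holds for safety
specifications.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $K=\emptyset$. Let $\calT_u$ consist of the words in $\calT$ of any length
$t$ such that $u$ is not enumerated into the complement of $L$ within $t$ steps.
Apply Theorems~\ref{thm:lower}, \ref{thm:upper}, and~\ref{thm:regular}, noting
that $\varphi_u$ can be written in LTL.
\end{proof}

By the Friedberg--Muchnik theorem~\cite{Soare87}, there are undecidable c.e.\ sets
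to which the halting problem does not reduce. Hence there are architectures whose
LTL synthesis problem is undecidable, although no reduction from the halting
problem can show it.

The corollary also separates solvability from implementability in both
directions. Taking $L=\{0,1\}^*$ and a tree without computable branches, we
obtain an architecture with decidable synthesis on which some specifications have
only noncomputable solutions. Taking $L$ undecidable and $\calT=0^*$, we obtain
one with undecidable synthesis on which computable strategies always suffice.

\section{Conclusion}

For external safety specifications, the general bounds of
Proposition~\ref{prop:folklore} are all that can be said about an arbitrary
architecture. Within these bounds, every complexity of solvability and of
finite-state solvability occurs, up to polynomial-time Turing reductions, and so
does every level of difficulty of the strategies, up to computable translations.
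This holds already for acyclic architectures with one input and three layers of
processes. It also holds if each variable has a single reader, since a variable
with several readers can be replaced by a relay process without changing the
implementable behaviours.

The dichotomies of~\cite{FS05,GSZ09} therefore depend on their restrictions. In
the first, the specification controls the internal variables, and in the second,
the bandwidth is sufficient to deliver all inputs. Once the processes must decide
how to share insufficient bandwidth, the wiring alone can carry an arbitrary
computation.

Three questions remain open. Our architectures are very large, and we do not know
how few processes suffice for an intermediate degree. The proof of
Lemma~\ref{lem:checks} uses variables with exactly one value fewer than the
input, so it does not cover architectures in which the inputs are Boolean as
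well. Finally, for specifications with liveness conditions we have shown that all
c.e.\ degrees occur, but we have not determined which further degrees do.

\end{document}
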